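\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}

\title{Szeg\H o and Fisher--Hartwig asymptotics for curved discontinuities through a resummation of the Moyal star product}
\author{Claude}
\date{Autonomous unpublished manuscript}

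\begin{document}
\maketitle

\begin{abstract}
We study locally Toeplitz matrices whose symbol jumps across a curved hypersurface of phase space, as the Fermi sea of an inhomogeneous gas does. Near the jump, infinitely many terms of the Moyal expansion have the same size. We show that they sum to a commutative product, which the Airy transform turns into ordinary multiplication. This gives a two-term Szeg\H o theorem in every dimension $d$, for matrices of linear size $n$ and for Weyl operators with $\hbar=1/n$. The second term has order $n^{d-2/3}$, which exceeds the order $n^{d-1}\log n$ of Widom's formula. In one dimension it is an integral with respect to affine arc length. For a convex Fermi sea in one dimension we obtain the determinant up to a factor $1+o(1)$. Besides a term of order $n^{1/3}$, its logarithm has an anomalous Fisher--Hartwig exponent and a new constant, in which an Airy integral replaces the Barnes function.
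\end{abstract}

\noindent\textbf{Keywords:} determinant, Toeplitz, Fisher--Hartwig, Moyal star product, Weyl quantization

\tableofcontents

\section{Introduction}

The counting statistics and the entanglement of a homogeneous lattice Fermi gas are encoded in Toeplitz determinants whose symbol jumps at the Fermi momenta. In a slowly varying potential those momenta depend on the position, and the jump follows a curve in phase space. Fagotti and Mari\'c~\cite{FM} computed the determinants of inhomogeneous, or star-Toeplitz, matrices with smooth symbols by expanding the Moyal star product. They pointed out that many physical applications require a Fisher--Hartwig theory for these matrices, and left that problem open.

One might expect that bending the line of discontinuity only changes the constant in the Fisher--Hartwig formula. A single matrix element shows why more happens. A jump at $p_0(x)$ contributes to the entry $(j,k)$ a multiple of $r^{-1}e^{-irp_0(m)}$, where $r=j-k$ and $m=(j+k)/2n$. Conjugation by a diagonal unitary matrix removes this phase, up to $r^3p_0''(m)/(24n^2)$ and higher terms. The curvature therefore introduces the length $n^{2/3}$. The matrix contains $n^{1/3}$ segments of that length, and each can contribute an amount of order one to the logarithm of the determinant.

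We prove that it does. We compute the corresponding term for real piecewise smooth symbols in any dimension, with no convexity assumption. For a convex Fermi sea in one dimension we compute all the terms that do not tend to zero.

\subsection{Notations}
\begin{itemize}
\item $\mathbb T=\R/2\pi\Z$, and $z=(x,p)\in\R^d\times\mathbb T^d$ is a point of phase space.
\item $(b)_k$ are Fourier coefficients in $p$, and $L(b)$ is the Laurent matrix of a function $b(p)$.
\item $h=1/n$, $\ep=n^{-1/3}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$.
\item $J(x,p)=(p,-x)$ is the symplectic matrix.
\item $C_b^\infty$ is the space of smooth functions that are bounded together with all their derivatives.
\item $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert--Schmidt norms.
\item A quantity is \emph{negligible} if it is $O(n^{-N})$ for every $N$.
\item $\chi$ is a fixed smooth even real function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
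\end{itemize}

\subsection{Overview of earlier results}

For a smooth nonvanishing $b(p)$ with zero winding number, the strong Szeg\H o theorem reads
\begin{equation}\label{szego}
\log\det T_n(b)=n(\log b)_0+E(b)+o(1),\qquad E(b)=\sum_{k\ge1}k(\log b)_k(\log b)_{-k}.
\end{equation}
Its leading term was extended to variable coefficients by Kac, Murdock and Szeg\H o~\cite{KMS} and by Tilli~\cite{Tilli}. For the corrections see \cite{ES,FM} and the survey~\cite{BLM}.

Jumps are the subject of the Fisher--Hartwig formula~\cite{FH,Basor,DIK}. Let $b=1+\zeta 1_{[p_-,p_+]}$ with constant $p_\pm$ and $\zeta\notin(-\infty,-1]$, and put $\lambda=\log(1+\zeta)$, $\varpi=p_+-p_-$. Then
\begin{equation}\label{classicalFH}
\log\det T_n(b)=\frac{\lambda\varpi}{2\pi}n+\frac{\lambda^2}{2\pi^2}\log\Bigl(2n\sin\frac\varpi2\Bigr)
+2\log\Bigl[\mathsf G\bigl(1+\tfrac{\lambda}{2\pi i}\bigr)\mathsf G\bigl(1-\tfrac{\lambda}{2\pi i}\bigr)\Bigr]+o(1),
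\end{equation}
where $\mathsf G$ is the Barnes function. In dimension $d$, a jump in $x$ combined with a jump in $p$ produces a term of order $n^{d-1}\log n$. This is Widom's formula~\cite{Widom}, proved by Sobolev~\cite{Sobolev}. Deleporte and Lambert~\cite{DL} found the same order for the number variance of trapped fermions.

Less is known when the jump mixes $x$ and $p$. The Weyl quantization of an indicator function has been studied in time-frequency analysis~\cite{Flandrin,RT,Lerner}, and for a disc its eigenvalues are explicit Laguerre integrals. Oldfield~\cite{Oldfield} proved a two-term formula for generalised anti-Wick operators, in which the jump is smoothed on the scale $h^{1/2}$. We are not aware of a two-term formula for a general sharp jump.

The scale $h^{2/3}$ and the Airy function are familiar from the converse problem, which is to find the Weyl symbol of a spectral projection. They appear in the work of Balazs and Zipfel~\cite{BZ} and Berry~\cite{Berry}, and later in \cite{DLMS,HZ}. The composition of oscillating symbols by stationary phase is also classical~\cite{OdA}, and Sj\"ostrand and Zworski~\cite{SZ} developed a calculus adapted to a hypersurface. Our starting point owes much to these ideas.

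\subsection{Statement of the problem and organization of the article}

The star-Laurent matrix of a bounded symbol $a$ is
\begin{equation}
L_n(a)_{jk}=\frac1{(2\pi)^d}\int_{\mathbb T^d}a\Bigl(\frac{j+k}{2n},p\Bigr)e^{-ip\cdot(j-k)}dp,\qquad j,k\in(\Z+\tfrac12)^d .
\end{equation}
Fix a bounded Lipschitz domain $\Lambda\subset\R^d$. Let $P$ be the projection onto the sites with $j/n\in\Lambda$, and let $Q=1-P$. The star-Toeplitz matrix is $T_n(a)=PL_n(a)P$, acting on the range of $P$. For $\Lambda=(0,1)$ these are the locally Toeplitz sequences of~\cite{FM}. We want the asymptotics of $\tr f(T_n(a))$, and of the determinant, when $a$ has a jump.

Section~\ref{s:main} states the results. Section~\ref{s:two} proves the resummation and the two-term formula. Section~\ref{s:FH} proves the determinant formula, using two estimates of oscillatory sums that are established in Appendix~\ref{app}.

\section{Main results}\label{s:main}

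The discontinuity is the hypersurface $\Sigma=\{\rho=0\}$, where $\rho\in C_b^\infty$ is real and $\nabla\rho\ne0$ on $\Sigma$.

\begin{definition}[Affine measure]
With $\rho''$ the Hessian and $dS$ the area on $\Sigma$, we set
\begin{equation}
\kappa=\rho''(J\nabla\rho,J\nabla\rho),\qquad d\mathfrak a=|\kappa|^{1/3}\,\frac{dS}{|\nabla\rho|}.
\end{equation}
\end{definition}

\begin{remark}
The measure $d\mathfrak a$ does not depend on the choice of $\rho$ and is invariant under affine symplectic maps. For $d=1$ it is the affine arc length, which on a graph $p=p_0(x)$ equals $|p_0''|^{1/3}dx$. It vanishes if $\rho$ depends only on $x$ or only on $p$, as in Widom's formula.
\end{remark}

\begin{definition}[Airy step]
We put $w(s)=\int_{-\infty}^s\Ai(t)\,dt$ and, for smooth $f$,
\begin{equation}\label{Jdef}
\cJ(f;u,v)=\int_{-\infty}^{\infty}\Bigl[f\bigl(v+(u-v)w(s)\bigr)-f\bigl(v+(u-v)1_{s>0}\bigr)\Bigr]ds .
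\end{equation}
\end{definition}

\begin{remark}
The function $w$ tends rapidly to $1$ at $+\infty$, and oscillates around $0$ with amplitude $O(|s|^{-3/4})$ at $-\infty$. Its range is $[w_*,1)$, with $w_*=-0.274\ldots$ The function
\begin{equation}\label{primitive}
s\bigl(w(s)-1_{s>0}\bigr)-\Ai'(s)
\end{equation}
is a continuous primitive of $w-1_{s>0}$ and vanishes at $\pm\infty$. Hence \eqref{Jdef} converges as an improper integral.
\end{remark}

\subsection{Resummation of the Moyal star product}

For $a,b\in C_b^\infty$ one has $L_n(a)L_n(b)=L_n(a\star b)$, where the Moyal product is the oscillatory integral
\begin{equation}\label{moyal}
(a\star b)(z)=(\pi h)^{-2d}\iint_{\R^{2d}\times\R^{2d}}e^{-2i z_1\cdot Jz_2/h}\,a(z+z_1)\,b(z+z_2)\,dz_1dz_2 .
\end{equation}

\begin{definition}[Profiles]
$\cP$ is the space of smooth functions $F(y,z)$, $y\in\R$, for which all the seminorms $\sup|\partial_z^\alpha F|$ and $\sup\langle y\rangle^N|\partial_z^\alpha\partial_y^{k+1}F|$ are finite. The subspace $\cP_0$ consists of the profiles that vanish at $y=\pm\infty$. A profile is \emph{localized} if it vanishes for $x$ outside a compact set. The symbol of $F$ is
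\[
[F](z)=F\bigl(\rho(z)/\ep^2,z\bigr).
\]
The \emph{Airy transform} $U$ is the Fourier multiplier in $y$ that sends $e^{i\sigma y}$ to $e^{i\sigma y-i\kappa(z)\sigma^3/24}$.
\end{definition}

The map $U$ is an automorphism of $\cP$ and of $\cP_0$, it preserves the limits at $y=\pm\infty$, and it is unitary on $L^2(dy)$.

\begin{theorem}\label{t:resum}
There are continuous bilinear maps $C_k:\cP\times\cP\to\cP$, local in $z$, such that
\begin{equation}\label{resum}
\Bigl|[F]\star[G]-\sum_{k<N}\ep^k[C_k(F,G)]\Bigr|\le C\ep^N\langle x\rangle^{-d-1}
\end{equation}
for every $N$, whenever $F$ or $G$ is localized. For a fixed support, $C$ is bounded by a product of continuous seminorms of $F$ and $G$. Moreover,
\begin{enumerate}
\item $C_0(F,G)=U^{-1}(UF\cdot UG)$;
\item $C_k(G,F)=(-1)^kC_k(F,G)$;
\item $C_1$ and $C_2$ take values in $\cP_0$.
\end{enumerate}
\end{theorem}

\subsection{A two-term Szeg\H o theorem}

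Let $a=a_-$ on $\{\rho<0\}$ and $a=a_+$ on $\{\rho\ge0\}$, where $a_\pm$ are real, smooth and compactly supported. On $\Sigma$ we set $(a_{\rm in},a_{\rm out})=(a_-,a_+)$ where $\kappa\ge0$, and $(a_{\rm in},a_{\rm out})=(a_+,a_-)$ where $\kappa<0$. For a convex hypersurface, $a_{\rm in}$ is the limit from the inside. We assume that
\begin{equation}\label{transv}
\mathrm{vol}\{z:\ |\rho(z)|\le\delta,\ \dist(x,\partial\Lambda)\le t\}\le C\delta t\qquad(0<\delta,t<1).
\end{equation}
This holds if $\Sigma$ misses $\partial\Lambda\times\mathbb T^d$, or if $\partial\Lambda$ is smooth and the two meet transversally.

\begin{theorem}\label{t:two}
Let $f\in C_c^\infty(\R)$.

\textup{(a)} With $\Sigma_\Lambda=\Sigma\cap(\Lambda\times\mathbb T^d)$, as $n\to\infty$,
\begin{equation}\label{two}
\tr f(T_n(a))=\Bigl(\frac n{2\pi}\Bigr)^d\Bigl[\int_{\Lambda\times\mathbb T^d}f(a)\,dz+\frac1{2n^{2/3}}\int_{\Sigma_\Lambda}\cJ(f;a_{\rm in},a_{\rm out})\,d\mathfrak a+o(n^{-2/3})\Bigr].
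\end{equation}

\textup{(b)} Let the phase space be $\R^{2d}$, and let $f(0)=f'(0)=0$. Then \eqref{two} holds for the Weyl quantization of $a$ on $L^2(\R^d)$ with Planck constant $h=1/n\to0$, the integrals being taken over $\R^{2d}$ and $\Sigma$.
\end{theorem}

Approximating an indicator function from above and below by smooth functions gives the distribution of the eigenvalues away from $0$ and $1$.

\begin{corollary}\label{c:count}
Let $a=1_{\{\rho<0\}}$, with $\{\rho<0\}$ bounded in case \textup{(b)}. Let $\mathfrak a_\pm$ be the affine measure of the part of $\Sigma_\Lambda$, respectively of $\Sigma$, where $\pm\kappa>0$. The number of eigenvalues in a compact interval $I\subset\R\setminus\{0,1\}$ is
\[
\frac{n^{d-2/3}}{2(2\pi)^d}\Bigl(\mathfrak a_+\,\bigl|\{s:w(s)\in I\}\bigr|+\mathfrak a_-\,\bigl|\{s:1-w(s)\in I\}\bigr|+o(1)\Bigr).
\]
\end{corollary}

\subsection{A Fisher--Hartwig formula}

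Let $d=1$ and $\Lambda=(0,1)$, and let $p_\pm$ be smooth real functions on $[0,1]$. The matrix of the Fermi sea is $K_n=T_n(1_{\{p_-(x)<p<p_+(x)\}})$. We put $\varpi=p_+-p_-$ and assume that
\begin{equation}\label{convex}
p_+''<0<p_-'',\qquad \varpi>0,\qquad \varpi(m)+t\varpi'(m)<2\pi\quad\text{whenever } m\pm t\in[0,1].
\end{equation}
The last condition prevents tangent segments from wrapping around the cylinder. It is automatic at or below half filling, $\varpi\le\pi$, since concavity gives $\varpi(m)-t\varpi'(m)\ge\varpi(m-t)>0$.

Let $\zeta\in\mathbb C$ lie outside $(-\infty,-1]\cup[1/|w_*|,\infty)$. With principal logarithms, define
\[
\lambda=\log(1+\zeta),\qquad \beta(s)=\log\bigl(1+\zeta w(s)\bigr)-\lambda1_{s>0},\qquad
\varphi(\sigma)=\lambda+i\sigma\int e^{-i\sigma s}\beta(s)\,ds ,
\]
where the Fourier transform is taken in $L^2$. The universal functions in our formula are
\begin{equation}\label{universal}
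\mathcal A(\zeta)=\int_{-\infty}^\infty\beta(s)\,ds,\qquad
\mathcal B(\zeta)=\int_0^1\frac{\varphi(\sigma)\varphi(-\sigma)-\lambda^2}{\sigma}d\sigma+\int_1^\infty\frac{\varphi(\sigma)\varphi(-\sigma)-\zeta^2}{\sigma}d\sigma .
\end{equation}
The integrals in $\mathcal B$ converge absolutely, because $(\varphi-\lambda)/\sigma$ and $\varphi-\zeta e^{i\sigma^3/3}$ belong to $L^2$.

\begin{theorem}\label{t:FH}
Under \eqref{convex}, the spectrum of $K_n$ lies within $o(1)$ of $[w_*,1]$, and
\begin{multline}\label{FH}
\log\det(1+\zeta K_n)=\frac{\lambda n}{2\pi}\int_0^1\varpi\,dx+\frac{\mathcal A(\zeta)\,n^{1/3}}{4\pi}\int_0^1\bigl(|p_+''|^{1/3}+|p_-''|^{1/3}\bigr)dx\\
+\frac{2\lambda^2+\zeta^2}{6\pi^2}\log n+\mathcal C(0)+\mathcal C(1)+o(1).
\end{multline}
Here $\log\det$ means $\tr\log$. With $\gamma$ the Euler constant, the corner terms are
\begin{equation}\label{corner}
\mathcal C(x)=\frac1{4\pi^2}\Bigl[\lambda^2\log\Bigl(2e^{\gamma}\sin\frac{\varpi(x)}2\Bigr)+\frac{\zeta^2-\lambda^2}{6}\log\frac{|p_+''(x)p_-''(x)|}{64}+\zeta^2+\mathcal B(\zeta)\Bigr].
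\end{equation}
\end{theorem}

\begin{remark}
The exponent differs from the exponent $\lambda^2/2\pi^2$ in \eqref{classicalFH}. Distances up to $n^{2/3}$ supply two thirds of the classical value. At larger distances only the quadratic term of the logarithm contributes to the exponent, and it gives $\zeta^2/6\pi^2$.
\end{remark}

\subsection{Examples}

\begin{example}[Trapped gas]
For the Fermi surface $|p|^2/2+V(x)=\mu$,
\[
d\mathfrak a=\bigl||\nabla V|^2+V''(p,p)\bigr|^{1/3}\,\delta\bigl(|p|^2/2+V-\mu\bigr)\,dx\,dp .
\]
Every compact hypersurface in $\R^{2d}$ has a point of strict convexity. Thus $\mathfrak a_+>0$ for every nonempty bounded smooth domain, and its Weyl quantization has at least $ch^{2/3-d}$ eigenvalues below $-1/4$.
\end{example}

\begin{example}[Cumulants]
By \eqref{primitive}, $\cJ$ vanishes on affine functions. Subtract the tangent to $f$ at $v$ and integrate by parts three times, using $w'''=sw'$. This gives
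\[
\cJ(f;u,v)=-\frac{(u-v)^3}{2}\int_{-\infty}^\infty\Ai(s)^3f'''\bigl(v+(u-v)w(s)\bigr)\,ds .
\]
The new term is therefore absent from the variance. Indeed $\mathcal A$ and $\mathcal B$ are $O(\zeta^3)$, and to second order in $\zeta$ the corrections in \eqref{FH} are those of \eqref{classicalFH}, averaged over the two corners. Since $\int\Ai^3=\Gamma(\frac13)^2/4\pi^2$ \cite[\S9.11]{DLMF}, the third cumulant is
\[
\tr(K_n-3K_n^2+2K_n^3)\sim-\frac{3\Gamma(\frac13)^2}{8\pi^3}\,\mathfrak a(\Sigma_\Lambda)\,n^{1/3}.
\]
For constant Fermi momenta it stays bounded.
\end{example}

\section{The boundary layer of the discontinuity}\label{s:two}

\subsection{Resummation---proof of Theorem~\ref{t:resum}}

Integrating $\partial_yF$ from $-\infty$, we write $F$ as a sum of two terms
\[
\int e^{i\sigma y}\alpha(\sigma,z)\,\nu(\sigma)\,d\sigma,\qquad \nu=\delta\quad\text{or}\quad\nu=(\sigma-i0)^{-1},
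\]
where $\alpha$ is a Schwartz function of $\sigma$ with values in $C_b^\infty$. We do the same for $G$, with $\tau,\alpha',\nu'$ in place of $\sigma,\alpha,\nu$.

The star product is continuous on $C_b^\infty$, also with polynomial weights in $x$, uniformly for $h\le1$ \cite[Ch.~4]{Zworski}. We may therefore take it under the integrals. We may also insert the factors $\chi(\ep\sigma/c)$ and $\chi(\ep\tau/c)$, with $c$ small and fixed, because the discarded symbols are negligible with all their derivatives.

Put $s=\ep\sigma$ and $t=\ep\tau$. By \eqref{moyal}, the product $(e^{is\rho/h}\alpha)\star(e^{it\rho/h}\alpha')$ has large parameter $1/h$ and phase
\[
-2z_1\cdot Jz_2+s\rho(z+z_1)+t\rho(z+z_2).
\]
For small $c$ its Hessian is uniformly close to that of the first term. There is then a single critical point, and the gradient grows linearly away from it. The critical point is
\[
z_1=\tfrac t2J\nabla\rho(z)+O(s^2+t^2),\qquad z_2=-\tfrac s2J\nabla\rho(z)+O(s^2+t^2).
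\]
Since $\nabla\rho\cdot J\nabla\rho=0$, the critical value is
\begin{equation}\label{critical}
\Psi=(s+t)\rho+\tfrac18\kappa\,st(s+t)+O(s^4+t^4).
\end{equation}

By stationary phase with parameters \cite[\S7.7]{Hormander}, the product is $e^{i\Psi/h}$ times an asymptotic series in $h$, which can be differentiated in the parameters. The coefficients are smooth in $(s,t,z)$, bidifferential in $\alpha,\alpha'$, and Schwartz in $(\sigma,\tau)$. The leading one equals $\alpha\alpha'$ at $s=t=0$. If one factor is localized and $|x|$ is large, the critical point is far from the support of the amplitude, and integration by parts gives $O(h^N\langle x\rangle^{-N})$ for every $N$.

By \eqref{critical}, $(\Psi-(s+t)\rho)/h$ is smooth in $\ep$, and its derivatives are polynomially bounded in $(\sigma,\tau)$. Taylor expansion in $\ep$ turns the product into
\begin{equation}\label{waves}
e^{i(\sigma+\tau)y}\Bigl(\sum_{k<N}\ep^km_k(\sigma,\tau,z)+\ep^Nr_N\Bigr),\qquad y=\rho/\ep^2,\qquad m_0=e^{i\kappa\sigma\tau(\sigma+\tau)/8}\alpha\alpha'.
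\end{equation}
Here $m_k$ and $\langle x\rangle^{d+1}r_N$ are bounded in the Schwartz space of $(\sigma,\tau)$.

It remains to integrate against $\nu(\sigma)\nu'(\tau)$. For a Schwartz function $m$, with inverse Fourier transform $\check m$,
\[
\iint\frac{e^{i(\sigma+\tau)y}\,m(\sigma,\tau)}{(\sigma-i0)(\tau-i0)}\,d\sigma d\tau=\text{const}\int_{-\infty}^y\int_{-\infty}^y\check m .
\]
This function of $y$ is bounded, its derivative is Schwartz, and its limits are multiples of $m(0,0)$. The same is true if $\nu$ or $\nu'$ is $\delta$. This defines $C_k$ and proves \eqref{resum}.

The first property follows from $3\sigma\tau(\sigma+\tau)=(\sigma+\tau)^3-\sigma^3-\tau^3$. For the second, exchanging the factors in \eqref{moyal} amounts to reversing the signs of $s,t,h$, that is, of $\ep$. The stationary phase series has the same form for both signs of $h$, because the Hessian has signature zero. For the third, at $\sigma=\tau=0$ the series \eqref{waves} is the ordinary Moyal expansion in powers of $h=\ep^3$, so that $m_1(0,0,z)=m_2(0,0,z)=0$. \qed

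\subsection{Star functions}

Let $\mu_n=n^{-d}\sum_{x\in\frac1{2n}\Z^d}\delta_x\otimes dp$. For bounded symbols with compact support,
\begin{equation}\label{lattice}
\begin{gathered}
\|L_n(b)\|_2^2\le n^d\|b\|^2_{L^2(\mu_n)},\qquad |\tr PL_n(b)|\le n^d\|b\|_{L^1(\mu_n)},\\
|\tr L_n(b)L_n(c)|\le n^d\|b\|_\infty\|c\|_{L^1(\mu_n)} .
\end{gathered}
\end{equation}
The first two bounds are immediate. For the third, note that the midpoint $x$ fixes the parity of $j-k$. The sum over $j-k$ is then an average of the integrals $\pm(2\pi)^{-d}\int b(x,p+\pi e)c(x,p)dp$ over $e\in\{0,1\}^d$.

Comparison with Lebesgue measure shows that, over a compact set and for $\delta,t\ge1/n$,
\begin{equation}\label{layer}
\int\langle\rho/\delta\rangle^{-2}d\mu_n\le C\delta,\qquad \int_{\dist(x,\partial\Lambda)\le t}\langle\rho/\delta\rangle^{-2}d\mu_n\le C\delta t .
\end{equation}
The second bound uses \eqref{transv}.

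\begin{proposition}\label{p:func}
Let $F\in\cP$ be real and localized, $A=L_n([F])$, $f\in C_c^\infty(\R)$ and $F^f=U^{-1}f(UF)$. Then
\[
\|f(A)-L_n([F^f])\|_2\le Cn^{d/2}\ep^3,\qquad \bigl|\tr P\bigl(f(A)-L_n([F^f])\bigr)\bigr|\le Cn^d\ep^4 .
\]
For a fixed support, $C$ is polynomially bounded in finitely many seminorms of $F$.
\end{proposition}

\begin{proof}
Define
\[
W^0_t=U^{-1}e^{itUF},\qquad W^2_t=i\int_0^tC_0\bigl(W^0_{t-s},C_2(F,W_s^0)\bigr)ds,\qquad B_t=L_n([W_t^0+\ep^2W_t^2]).
\]
The profile $W_t^2$ is localized and lies in $\cP_0$. All seminorms grow polynomially in $t$ and in the seminorms of $F$. The odd terms of \eqref{resum} cancel in an anticommutator. Hence, by \eqref{lattice},
\[
\|\partial_tB_t-\tfrac i2(AB_t+B_tA)\|_2\le C\langle t\rangle^Cn^{d/2}\ep^4 .
\]
The flow $B\mapsto e^{itA/2}Be^{itA/2}$ preserves the Hilbert--Schmidt norm, and $B_0=1$. Duhamel's formula gives a bound of the same form for $\|e^{itA}-B_t\|_2$. Since $\|P\|_2=O(n^{d/2})$, the corresponding trace error is $O(\langle t\rangle^Cn^d\ep^4)$.

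By \eqref{lattice} and \eqref{layer}, the term $\ep^2W_t^2$ contributes $O(\langle t\rangle^Cn^{d/2}\ep^3)$ to the norm and $O(\langle t\rangle^Cn^d\ep^4)$ to the trace. Integration against the Fourier transform of $f$ completes the proof.
\end{proof}

\begin{lemma}\label{l:edge}
If $G\in\cP$ is a constant plus a localized profile, then
\[
\|[P,L_n([G])]\|_2^2+\|PL_n([G])P-L_n(1_\Lambda[G])\|_2^2=O(n^{d-1}\log n).
\]
\end{lemma}

\begin{proof}
Write $b=[G]$. An entry with $K\le|j-k|_\infty<2K$ contributes only if its midpoint is within $CK/n$ of $\partial\Lambda$. Parseval's identity for the differences $b(x,p+e_i/K)-b(x,p)$ gives
\[
\sum_{K\le|r|_\infty<2K}|(b(x,\cdot))_r|^2\le\frac CK\|b\|_\infty\int|\nabla_pb|\,dp .
\]
Now $|\nabla b|\le C(1+\ep^{-2}\langle\rho/\ep^2\rangle^{-2})$. By \eqref{layer}, these entries contribute at most $Cn^dK^{-1}\min(1,K/n)$. Summing over powers of two $K$ proves the claim.
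\end{proof}

\subsection{The two-term formula---proof of Theorem~\ref{t:two}}

We use three standard inequalities for self-adjoint operators and real $f$:
\begin{align}
|\tr P(f(PAP)-f(A))|&\le\tfrac12\|f''\|_\infty\|QAP\|_2^2,\label{LS}\\
\|f(A)-f(B)\|_2&\le\|f'\|_\infty\|A-B\|_2,\label{lip}\\
|\tr(f(A)-f(B)-f'(B)(A-B))|&\le\tfrac12\|f''\|_\infty\|A-B\|_2^2 .\label{klein}
\end{align}
The first is due to Laptev and Safarov~\cite{LS}. The other two follow by expanding in eigenbases of $A$ and $B$.

Write $a=[F]$, where $F=a_-1_{y<0}+a_+1_{y\ge0}$. Let $F_M\in\cP$ be obtained from $F$ by the Fourier multiplier $\chi(\sigma/M)$, and let $T_M=T_n([F_M])$. The integral representation of the Airy function gives, for $\kappa\ne0$,
\begin{equation}\label{UF}
UF=a_{\rm out}+(a_{\rm in}-a_{\rm out})\,w(-2y/\kappa^{1/3}).
\end{equation}
In particular $UF-F$ is bounded in $L^2(dy)$, uniformly in $z$. Also $|F-F_M|\le C\langle My\rangle^{-2}$.

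\paragraph{The regularized symbol.}
Fix $M$. By \eqref{LS}, Lemma~\ref{l:edge} and Proposition~\ref{p:func},
\[
\tr f(T_M)=\tr PL_n([F_M^f])+O(n^{d-1}\log n).
\]
The last trace is a Riemann sum. The gradient bound in the proof of Lemma~\ref{l:edge} shows that it differs from the integral by $O(n^{d-1})$. The coarea formula now yields
\begin{equation}\label{fixedM}
\tr f(T_M)=\Bigl(\frac n{2\pi}\Bigr)^d\Bigl[\int_{\Lambda\times\mathbb T^d}f(a)\,dz+\ep^2\int_{\Sigma_\Lambda}\cJ_M\frac{dS}{|\nabla\rho|}+o(\ep^2)\Bigr],
\end{equation}
where
\begin{equation}\label{JM}
\cJ_M=\int\bigl(F_M^f-f(F)\bigr)dy=\int\bigl(f(UF_M)-f(F)\bigr)dy .
\end{equation}
The two integrals agree because they are minus the first moments of $\partial_yF_M^f$ and $U\partial_yF_M^f$, and the multiplier of $U$ is $1+O(\sigma^3)$.

\paragraph{Removing the regularization.}
Put $D=T_n(a)-T_M$. For large $n$, \eqref{lattice} and \eqref{layer} give
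\[
\|D\|_2^2\le Cn^d\ep^2/M,\qquad\|a-[F_M]\|_{L^1(\mu_n)}\le C\ep^2/M,
\]
with $C$ independent of $M$. In view of \eqref{klein}, we need to bound $\tr f'(T_M)D$. Let $G=U^{-1}f'(UF_M)$. By \eqref{lip}, Lemma~\ref{l:edge} and Proposition~\ref{p:func},
\[
\|Pf'(T_M)P-L_n(1_\Lambda[G])\|_2^2=O_M(n^{d-1}\log n).
\]
The last bound in \eqref{lattice} then gives
\[
|\tr f'(T_M)D|\le Cn^d\ep^2\|G\|_\infty/M+o(n^d\ep^2).
\]

Since $U$ is unitary, $G-f'(F)$ is bounded in $L^2(dy)$, and $\|\partial_yG\|_{L^2}\le C\|\partial_yF_M\|_{L^2}\le CM^{1/2}$, uniformly in $z$ and $M$. Thus $\|G\|_\infty\le CM^{1/2}$, and
\begin{equation}\label{unreg}
\limsup_{n\to\infty}\,n^{-d}\ep^{-2}\,|\tr f(T_n(a))-\tr f(T_M)|\le CM^{-1/2}.
\end{equation}

\paragraph{The limit $M\to\infty$.}
The functions $UF_M-F$ converge to $UF-F$ in $L^2(dy)$. Hence $f(UF_M)-f(F)-f'(F)(UF_M-F)$ converges in $L^1(dy)$.

The factor $f'(F)$ is constant on each half-line, so the linear term depends only on the values of a primitive of $UF_M-F$ at $0$ and $\pm\infty$. By \eqref{primitive}, $UF-F$ has a continuous primitive vanishing at $\pm\infty$. A primitive of $UF_M-F$ is the mollification of that function plus $O(1/M)$, so it converges uniformly. Using \eqref{UF}, we get
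\begin{equation}\label{Jlimit}
\lim_{M\to\infty}\cJ_M=\tfrac12|\kappa|^{1/3}\cJ(f;a_{\rm in},a_{\rm out}),
\end{equation}
with bounded convergence on $\Sigma$. Together with \eqref{fixedM} and \eqref{unreg}, this proves (a).

\paragraph{Weyl operators.}
On $\R^{2d}$ we replace $\mu_n$ by Lebesgue measure, and localization and weights in $x$ by those in $z$. Theorem~\ref{t:resum} and the first estimate of Proposition~\ref{p:func} hold with the same proofs. Write $f(t)=tg(t)$, so that $g(0)=0$, and let $A$ be the quantization of $[F_M]$. Then
\[
(2\pi h)^d\tr Ag(A)=\int[F_M]\star[F_M^g]\,dz+O(\ep^3)=\int[F_M^f]\,dz+O(\ep^3),
\]
which gives \eqref{fixedM}. The other two steps are unchanged, except that there is no projection $P$. This proves (b). \qed

\begin{remark}
The proof of \eqref{fixedM} applies to any real localized profile $F$, so it also describes steps of width $n^{-2/3}$. To first order in $\kappa$, the correction to $\int f(F)dy$ is $\frac\kappa{48}\int f'''(F)(\partial_yF)^3dy$. For $f=\log$ this is the most singular part of the bulk term $-\frac1{12}g\det g''$, with $g$ the logarithm of the symbol, found in~\cite{FM}.
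\end{remark}

\section{The determinant of a convex Fermi sea}\label{s:FH}

\subsection{Decomposition into scales}

Extend $p_\pm$ smoothly to $\R$, constant near infinity and with $0<\varpi<2\pi$. Conditions \eqref{convex} persist on a slightly larger interval. Choose a smooth $\vartheta$ supported in that interval, with $0\le\vartheta\le1$ and $\vartheta=1$ near $[0,1]$. Then $K_n=PAP$, where $A=L_n(\vartheta1_{\{p_-<p<p_+\}})$, that is,
\[
A_{jk}=\vartheta(m)\,\frac{e^{-irp_-(m)}-e^{-irp_+(m)}}{2\pi ir},\qquad r=j-k,\quad m=\frac{j+k}{2n}.
\]

From now on $M$ is a power of two and $R=Mn^{2/3}$. We put $(A_M)_{jk}=\chi(r/R)A_{jk}$. Then $A_{2M}-A_M=X_M^++X_M^-$, with
\begin{equation}\label{X}
(X_M^\pm)_{jk}=\mp\vartheta(m)\,\psi(r/R)\,\frac{e^{-irp_\pm(m)}}{2\pi ir},\qquad\psi(t)=\chi(t/2)-\chi(t).
\end{equation}
For a fixed, sufficiently small $\eta>0$ we use three scales,
\[
M_1\asymp n^\eta,\qquad M_2\asymp n^{2\eta},\qquad M_3\asymp n^{1/3-\eta/2},
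\]
and we write $R_i=M_in^{2/3}$ and $\chi_i=\chi(r/R_i)$.

Take $\rho=\pm(p-p_\pm(x))$ near the two curves, so that there $\kappa=\kappa_\pm(x)=|p_\pm''(x)|$ on the support of $\vartheta$. Up to a negligible error, $A_M=L_n([F_M])$ with $F=\vartheta1_{y<0}$. Near each curve we write $UF_M=\vartheta u_M^\pm$, leaving the dependence on $x$ implicit. Thus
\begin{equation}\label{pieces}
u_{2M}^\pm-u_M^\pm=-\int\frac{\psi(\sigma/M)}{2\pi i\sigma}\,e^{i\sigma y-i\kappa_\pm\sigma^3/24}\,d\sigma .
\end{equation}

By stationary phase, \eqref{pieces} is $O(M^{-3/2})$. It is $O((M^3+M|y|)^{-N})$ for every $N$ unless $8y/(\kappa_\pm M^2)\in[\frac12,17]$. A derivative in $y$ costs a factor $M$. Consequently $u_M^\pm$ converges uniformly to $w(-2y/\kappa_\pm^{1/3})$, and, uniformly in $M$,
\begin{equation}\label{ubounds}
|u_M^\pm|\le C\langle y\rangle^{-3/4},\qquad|\partial_yu_M^\pm|\le C\langle y\rangle^{-1/4}\qquad(y>0).
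\end{equation}
As $y\to-\infty$, the function $u_M^\pm-1$ and its derivative decay rapidly, again uniformly in $M$.

The next two lemmas say that the matrices \eqref{X} behave like the functions \eqref{pieces}. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{l:orth}
Let $\psi$ in \eqref{X} be any fixed smooth function supported in $1\le|t|\le4$, and let $R\le2n$.
\begin{enumerate}
\item $\|X_M^\pm\|\le CM^{-3/2}$.
\item For $M_1\le M,M'\le M_3$, the product $X^+_MX^-_{M'}$ is negligible in Hilbert--Schmidt norm. So are $X_{M'}^\pm X_M^\pm$ and $A_{M'}X_M^\pm$ if $M\ge8M'$. The same holds with the factors exchanged.
\item For $M\ge M_3$, the product $PA_{M_1}X_M^\pm P$ is negligible in Hilbert--Schmidt norm.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:walk}
Fix $q\ge1$. Let $N_1,\dots,N_q\in[M_1,M_3]$ be powers of two, with consecutive ratios in $[\frac14,4]$. Uniformly for $0<j<n$, and with $x=j/n$,
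\[
(X_{N_1}^\pm\cdots X_{N_q}^\pm)_{jj}=\frac{\ep^2}{2\pi}\int\prod_{i=1}^q(u_{2N_i}^\pm-u_{N_i}^\pm)\,dy+O(n^{-1-3\eta}).
\]
\end{lemma}

We can already locate the spectrum. If $g\in C_c^\infty$ equals $1$ near $[w_*,1]$, then $F_{M_1}^g=1$ near $\Sigma$ for large $n$, and $[F_{M_1}^g]-1=O(n^{-2})$ elsewhere. Proposition~\ref{p:func} gives $\|g(A_{M_1})-1\|_2=O(n^{-1/2+C\eta})$. So the spectrum of $A_{M_1}$ lies within $o(1)$ of $[w_*,1]$. By Lemma~\ref{l:orth}(1), the same is true of $A_{M_2}$, $A_{M_3}$ and $K_n$.

Fix a compact interval $I$ containing $[w_*,1]$ in its interior, on which $1+\zeta t\ne0$. Let $f\in C_c^\infty$ equal $\log(1+\zeta t)$ on $I$. For self-adjoint $B$ with spectrum in $I$, integration along the segment gives
\begin{equation}\label{logrep}
f(B)=\int_0^\zeta\bigl(1-G_s(B)\bigr)\frac{ds}s,\qquad G_s(B)=(1+sB)^{-1},
\end{equation}
and these resolvents are uniformly bounded. We abbreviate
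\[
S=A_{M_1},\qquad Y=A_{M_2}-S,\qquad Z=A_{M_3}-S,
\]
so that $\|Y\|+\|Z\|=O(n^{-3\eta/2})$. The entries of these matrices are $O(1/\langle r\rangle)$. Their commutators with $P$ therefore have Hilbert--Schmidt norm $O(\sqrt{\log n})$.

\subsection{Entries far from the diagonal}

\begin{lemma}\label{l:far}
We have
\[
\tr f(K_n)-\tr f(PA_{M_3}P)=-\frac{\zeta^2}{4\pi^2}\sum_{r\ne0}(n-|r|)_+\frac{1-\chi_3^2}{r^2}+o(1).
\]
\end{lemma}

\begin{proof}
Let $D=K_n-PA_{M_3}P$, $T=PA_{M_3}P+\theta D$ with $0\le\theta\le1$, and $G=G_\zeta(T)$. If $\mathsf x$ is multiplication by $j$, then $D=[\mathsf x,D']$ with $D'_{jk}=D_{jk}/r$. Hence
\[
\partial_\theta\tr f(T)=\zeta\tr GD=\zeta^2\tr\bigl([\mathsf x,T]\,GD'G\bigr).
\]
Counting entries gives $\|[\mathsf x,T]\|_2\le Cn$ and $\|D'\|_2\le Cn^{1/2}R_3^{-3/2}\le Cn^{-1+3\eta/4}$.

We can write $D'=P\tilde DP$, where $\tilde D$ is a sum over $M\ge M_3$, $R\le2n$ of matrices $R^{-1}X_M^\pm$ with $\psi(t)/t$ in place of $\psi$. By Lemma~\ref{l:orth}, $PS\tilde DP$ is negligible and
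\[
\|PSQ\tilde DP\|_2\le C\sqrt{\log n}\,R_3^{-1}M_3^{-3/2}=o(1/n).
\]
Since $\|T-PSP\|=O(n^{-3\eta/2})$, we get $\|TD'\|_2=\|D'T\|_2=o(1/n)$. It follows that $\|GD'G-D'\|_2=o(1/n)$, and so $\partial_\theta\tr f(T)=-\zeta^2\tr TD+o(1)$.

Integration in $\theta$ gives $-\frac{\zeta^2}2\sum_{0<j,k<n}(1-\chi_3^2)|A_{jk}|^2$, where
\begin{equation}\label{square}
|A_{jk}|^2=\frac{1-\cos(r\varpi(m))}{2\pi^2r^2}.
\end{equation}
By \eqref{convex}, the $j$-derivative of $r\varpi(m)$ stays in a compact subset of $(0,2\pi)$, and its second derivative is $O(1/n)$. Summation by parts bounds the contribution of the cosine by $O(nR_3^{-2})=o(1)$.
\end{proof}

\subsection{The bulk term}

\begin{lemma}\label{l:bulk}
The trace $\tr Pf(A_{M_3})$ equals the first two terms on the right of \eqref{FH}, plus
\[
\frac{\zeta^2}{4\pi^2}\sum_{r\ne0}n\,\frac{1-\chi_3^2}{r^2}+o(1).
\]
\end{lemma}

\begin{proof}
Let $\cJ_M^\pm=\int(f(u_M^\pm)-\lambda1_{y<0})dy$. Near each curve the profile $F_M^f(y,z)$ does not depend on $p$. Proposition~\ref{p:func} and \eqref{JM} therefore show that
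\begin{equation}\label{bulk}
\tr Pf(A_M)=\frac1{2\pi}\sum_{0<j<n}\Bigl[\lambda\varpi+\ep^2(\cJ_M^++\cJ_M^-)\Bigr]_{x=j/n}+o(1)
\end{equation}
for $M=M_2$, the error being $O(n^{-1/3+C\eta})$. We extend \eqref{bulk} to $M=M_3$.

By Lemma~\ref{l:orth}(2), $SZ^q(Z-Y)$ and $SY^q(Z-Y)$ are negligible for each fixed $q$. Indeed, a bounded number of steps of ratio at most $4$ cannot connect $M_1$ to $M_2$. The Neumann series then shows that $SG_s(Z)(Z-Y)$ and $(Z-Y)G_s(Y)S$ are negligible. Up to a negligible error, we may thus omit $S$ on the right of
\[
G_s(S+Z)-G_s(S+Y)=-s\,G_s(S+Z)(Z-Y)G_s(S+Y).
\]
By \eqref{logrep}, $f(A_{M_3})-f(A_{M_2})$ differs negligibly from $f(Z)-f(Y)$.

Expand $f$ to a fixed order, large enough for the remainders to be $O(n^{-2})$. Each power of $Y$ or $Z$ is a sum of $O(\log n)$ products as in Lemma~\ref{l:walk} and of negligible ones. The same reduction applies to products of the functions \eqref{pieces}. Hence
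\[
(f(Z)-f(Y))_{jj}=\frac{\ep^2}{2\pi}\sum_\pm\int\bigl[f(u_{M_3}^\pm-u_{M_1}^\pm)-f(u_{M_2}^\pm-u_{M_1}^\pm)\bigr]dy+o(1/n).
\]
Omitting $u_{M_1}^\pm$ changes the integrand by at most $C|u_{M_1}^\pm||u_{M_3}^\pm-u_{M_2}^\pm|$. The integral of this bound is negligible, by the localization of \eqref{pieces}. So \eqref{bulk} holds for $M_3$.

Finally, we apply Taylor's formula at $0$ in the region $y\asymp M^2$ where \eqref{pieces} is concentrated. The linear term integrates to zero, and Parseval's identity evaluates the quadratic one:
\[
\cJ_{2M}^\pm-\cJ_M^\pm=-\frac{\zeta^2}{4\pi}\int\frac{\chi(\sigma/2M)^2-\chi(\sigma/M)^2}{\sigma^2}\,d\sigma+O(M^{-5/2}).
\]
Sum over $M\ge M_3$ and use \eqref{Jlimit}, which here reads $\cJ_\infty^\pm=\frac12\kappa_\pm^{1/3}\mathcal A(\zeta)$. The error contributes $O(n^{1/3}M_3^{-5/2})=o(1)$ to \eqref{bulk}. The midpoint rule in $j$ and the substitution $\sigma=\ep^2r$ complete the proof.
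\end{proof}

\subsection{The corner terms}

For self-adjoint $B$ with spectrum in $I$, put $H=QBP$ and $\cE(B,P)=\tr\bigl(f(PBP)-Pf(B)P\bigr)$. The Schur complement formula and \eqref{logrep} give
\begin{equation}\label{Erep}
\cE(B,P)=\int_0^\zeta s\,\tr\bigl(G_s(PBP)^2\,H^*G_s(B)H\bigr)\,ds .
\end{equation}
This makes sense for any projection $P$ such that $H$ is Hilbert--Schmidt. Suppose that $\|H\|_2^2=O(\log n)$. Then \eqref{Erep} changes by $o(1)$ if $P$ changes by a negative power of $n$ in $\|\cdot\|_2$. The same holds if $B$ changes by a negative power of $n$ in the algebra norm
\[
\|B\|_P=\|B\|+\|[P,B]\|_2 .
\]

\begin{lemma}\label{l:tail}
We have
\[
\cE(A_{M_3},P)-\cE(A_{M_2},P)=\frac{\zeta^2}{4\pi^2}\sum_{r\ne0}\frac{\chi_3^2-\chi_2^2}{|r|}+o(1).
\]
\end{lemma}

\begin{proof}
In both terms we may replace the resolvents in \eqref{Erep} by those of $S$ and $PSP$. Let $H_i=QA_{M_i}P$ and $H'=H_3-H_2=Q(Z-Y)P$. By Lemma~\ref{l:orth},
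\[
\|SH'\|_2\le\|[S,Q]\|_2\|Z-Y\|+\|S(Z-Y)\|_2=O(n^{-\eta}),
\]
and likewise for $H'S$. The resolvents therefore act as the identity on $H'$ and its adjoint, up to $O(n^{-\eta})$. So the difference is $\frac{\zeta^2}2(\|H_3\|_2^2-\|H_2\|_2^2)+o(1)$. There are $|r|$ entries with $j-k=r$. We conclude by \eqref{square}, removing the cosine by summation by parts as before.
\end{proof}

For $x\in\{0,1\}$, define real trigonometric polynomials
\[
b_\pm(p)=\mp\sum_{r\ne0}\frac{\chi_2}{2\pi ir}\exp\Bigl(ir(p-p_\pm(x))+\frac{ip_\pm''(x)r^3}{24n^2}\Bigr),\qquad b^x=\frac{\varpi(x)}{2\pi}+b_++b_- .
\]
By Poisson summation, $b_\pm$ has bounded derivatives of all orders away from $p_\pm(x)$, uniformly in $n$. Moreover, $b^x$ equals $u_{M_2}^\pm(\pm(p-p_\pm(x))/\ep^2)$ near $p_\pm(x)$ and the indicator function of the sea elsewhere. The errors in this description are negligible with all their derivatives.

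\begin{lemma}\label{l:freeze}
We have $\cE(A_{M_2},P)=\frac12E(1+\zeta b^0)+\frac12E(1+\zeta b^1)+o(1)$.
\end{lemma}

\begin{proof}
The resolvents are approximated on $I$ by polynomials, with an error exponentially small in the degree. Since $A_{M_2}$ has range $2R_2$, the expression \eqref{Erep} splits into contributions from the two ends. Up to a negligible error, each depends only on the entries within $R_4=n^{2/3+3\eta}$ of that end. We treat $x=0$, and let $P$ now be the projection onto $j>0$.

\emph{Freezing the curvature.} Put
\[
\phi_\pm(j)=\chi(j/R_4)\Bigl(\frac{p_\pm'(0)j^2}{2n}+\frac{p_\pm''(0)j^3}{6n^2}\Bigr),\qquad
B=\frac{\varpi(0)}{2\pi}+\sum_\pm e^{-i\phi_\pm}L(b_\pm)e^{i\phi_\pm}.
\]
For $|j|,|k|\le R_4$, Taylor's formula gives
\[
rp_\pm(m)=rp_\pm(0)+\phi_\pm(j)-\phi_\pm(k)-\frac{p_\pm''(0)r^3}{24n^2}+O(R_4^4/n^3).
\]
In this window, the entries of $A_{M_2}-B$ are therefore $O(n^{-1/4}/\langle r\rangle)$. Replacing the entries of $B$ there by those of $A_{M_2}$ changes $B$ by $O(n^{-1/5})$ in $\|\cdot\|_P$. It is thus enough to study $B$.

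\emph{Removing the two phases.} Choose smooth real functions $\pi_\pm$ and $\tilde\pi_\pm$ on $\mathbb T$ as follows: $\pi_\pm=1$ near $p_\pm(0)$, $\tilde\pi_\pm=1$ near the support of $\pi_\pm$, and the supports of $\tilde\pi_+$ and $\tilde\pi_-$ are disjoint. Let
\[
\Phi=\sum_\pm L(\tilde\pi_\pm)\phi_\pm L(\tilde\pi_\pm),\qquad V=e^{-i\Phi}.
\]
Since $|\phi_\pm(j)|\le Cj^2/n$, we have $\|[P,\Phi]\|_2=O(1/n)$. Hence $\|[P,e^{-it\Phi}]\|_2=O(1/n)$ for $|t|\le1$.

For such $t$, the sequences $e^{-it\phi_\pm}-1$ and $\phi_\pm e^{-it\phi_\pm}$ are supported in $|j|\le2R_4$, and each derivative gains a factor $R_4/n$. Their Fourier series are thus negligible away from $p=0$. It follows that $(\Phi-\phi_\pm)e^{-it\phi_\pm}L(\pi_\pm b_\pm)$ is negligible in $\|\cdot\|_2$. Duhamel's formula and its adjoint show that the same is true of
\[
VL(\pi_\pm b_\pm)V^*-e^{-i\phi_\pm}L(\pi_\pm b_\pm)e^{i\phi_\pm}.
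\]

The remaining symbols $v=(1-\pi_\pm)b_\pm$ are smooth uniformly in $n$. The commutators of $L(v)$ with $\Phi$ and with $\phi_\pm$ have entries $O(R_4n^{-1}\langle r\rangle^{-N})$ for every $N$. Conjugation by $V$ or by $e^{-i\phi_\pm}$ therefore changes $L(v)$ by $O(R_4/n)$ in $\|\cdot\|_P$. Altogether,
\[
\|B-VL(b^0)V^*\|_P=O(n^{-1/5}).
\]
In particular all these operators have spectrum in $I$. The contribution of the left end is
\[
\cE(L(b^0),V^*PV)+o(1)=\cE(L(b^0),P)+o(1).
\]

\emph{The Toeplitz corner.} Apply \eqref{szego} to the fixed symbol $1+\zeta b^0$, on an interval whose length tends to infinity. The two ends contribute equally to \eqref{Erep}, because reflection transposes a Toeplitz matrix. So $\cE(L(b^0),P)=\frac12E(1+\zeta b^0)$.
\end{proof}

Define the constant $c_\chi$ by $\int_0^t(1-\chi(s)^2)\,ds/s=\log t+c_\chi$ for $t\ge2$.

\begin{lemma}\label{l:const}
For $x\in\{0,1\}$,
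\[
\tfrac12E(1+\zeta b^x)=\frac{\lambda^2}{6\pi^2}\log n+\mathcal C(x)+\frac{\zeta^2}{4\pi^2}\bigl(\log M_2-c_\chi-1\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Let $g_\pm(\sigma)=\int e^{-i\sigma y}\partial_yf(u_{M_2}^\pm)\,dy$, so that $g_\pm(0)=-\lambda$. The $k$th Fourier coefficient of $\partial_pf(b^x)$ is
\[
\frac1{2\pi}\bigl[e^{-ikp_+}g_+(\ep^2k)-e^{-ikp_-}g_-(-\ep^2k)\bigr],
\]
up to a negligible error that decays rapidly in $k$. The Schwartz seminorms of $g_\pm$ are polynomially bounded in $M_2$, and $\eta$ is small. Abel summation thus reduces the mixed terms in $4\pi^2E$ to
\[
-2\lambda^2\sum_{k\ge1}\frac{\cos k\varpi}{k}+o(1)=2\lambda^2\log\Bigl(2\sin\frac\varpi2\Bigr)+o(1).
\]
By the Euler--Maclaurin formula, each of the two unmixed terms is
\begin{equation}\label{unmixed}
\lambda^2\bigl(\tfrac23\log n+\gamma\bigr)+\int_0^\infty\frac{g_\pm(\sigma)g_\pm(-\sigma)-\lambda^21_{\sigma<1}}{\sigma}\,d\sigma+o(1).
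\end{equation}

By \eqref{ubounds} and dominated convergence, both $f(u_M^\pm)-\lambda1_{y<0}$ and $\partial_y(f(u_M^\pm)-\zeta u_M^\pm)$ converge in $L^2$ as $M\to\infty$. Hence so do
\[
\frac{g_\pm(\sigma)+\lambda}{\sigma}\qquad\text{and}\qquad g_\pm(\sigma)+\zeta\chi(\sigma/M_2)e^{-i\kappa_\pm\sigma^3/24}.
\]
The limit of $g_\pm(\sigma)$ is $-\varphi(-\ell_\pm\sigma)$, where $\ell_\pm=\kappa_\pm^{1/3}/2$. Subtract $\zeta^2\chi(\sigma/M_2)^21_{\sigma>1}$ from the numerator in \eqref{unmixed} and pass to the limit. After rescaling $\sigma$, we find that the integral in \eqref{unmixed} equals
\[
\mathcal B(\zeta)+(\zeta^2-\lambda^2)\log\ell_\pm+\zeta^2(\log M_2-c_\chi)+o(1).
\]
Adding the terms and comparing with \eqref{corner} proves the lemma.
\end{proof}

\subsection{Collecting the terms---proof of Theorem~\ref{t:FH}}

The statement on the spectrum was proved above. By definition,
\[
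\tr f(PA_{M_3}P)=\tr Pf(A_{M_3})+\cE(A_{M_3},P).
\]
The three sums in Lemmas~\ref{l:far}, \ref{l:bulk} and~\ref{l:tail} add up to
\[
\frac{\zeta^2}{4\pi^2}\sum_{r\ne0}\min(|r|,n)\frac{1-\chi_2^2}{r^2}=\frac{\zeta^2}{2\pi^2}\Bigl(\frac13\log n-\log M_2+c_\chi+1\Bigr)+o(1).
\]
When we add the two corners from Lemmas~\ref{l:freeze} and~\ref{l:const}, the auxiliary quantities $M_2$ and $c_\chi$ cancel, and \eqref{FH} remains. \qed

\section{Discussion}

Fagotti and Mari\'c suggested that a regularization of the symbol could be the key to singular problems. For a curved jump, the Moyal product supplies one of its own: it replaces the step by the Airy step $w$. The corners are then governed by the strong Szeg\H o theorem, which is why no Barnes function appears in \eqref{corner}.

The results also measure the error of the local density approximation. The correlation matrix of a ground state is a projection, and the quantization of a sharp Fermi sea is not. By Corollary~\ref{c:count}, a curved Fermi sea gives of the order of $n^{d-2/3}$ eigenvalues well outside $[0,1]$. This defect does not affect the leading term of the variance, but it dominates the third cumulant.

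Several cases remain open. Theorem~\ref{t:two} allows inflection points and arbitrary smooth values on both sides of the jump, but we have obtained the logarithmic and constant terms only under \eqref{convex}. Root-type singularities along a curve are not covered either.

\appendix
\section{Additional details}\label{app}

For a function $p$, let $\theta(j,k)=(j-k)p(m)$, regarded as a function of real variables. Then $\partial_j\theta=\xi(j,k)$ and $\partial_k\theta=-\xi(k,j)$, where
\begin{equation}\label{xi}
\xi(j,k)=p(m)+\frac r{2n}p'(m)=p(j/n)-\frac{p''(j/n)\,r^2}{8n^2}+O\Bigl(\frac{|r|^3}{n^3}\Bigr),\qquad\partial_k\xi=\frac{r\,p''(m)}{4n^2}.
\end{equation}
Geometrically, $\xi(j,k)$ is the height at $j/n$ of the tangent to the curve at $m$. We write $\xi_\pm$ when $p=p_\pm$.

We use the following nonstationary phase bound for sums. Suppose that $\alpha$ is supported in an interval of length $O(\ell)$, where $\ell\ge1$, and that $\alpha^{(i)}=O(\ell^{-i})$. Suppose that on this support $\dist(\Theta',2\pi\Z)\ge c\delta$, and $\Theta^{(i+1)}=O(\delta\ell^{-i})$ for $i\ge1$. Then Poisson summation and integration by parts give, for every $N$,
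\begin{equation}\label{nonstat}
\Bigl|\sum_l\alpha(l)e^{i\Theta(l)}\Bigr|\le C_N\,\ell\,\langle\delta\ell\rangle^{-N}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:orth}]
(1) By a finite partition of unity, we may assume that $\psi$ has a short support. The entry $(XX^*)_{jj'}$ is a sum over $k$. By \eqref{xi}, the derivative of its phase has size $\delta\asymp|j-j'|R/n^2$, and it is less than $\pi$ because the support is short. We apply \eqref{nonstat} with $\ell=R$ and obtain
\[
|(XX^*)_{jj'}|\le CR^{-1}\langle|j-j'|R^2/n^2\rangle^{-2}.
\]
The Schur test gives $\|X\|^2\le Cn^2/R^3=CM^{-3}$.

(2) It suffices to bound the entries, since only $O(n^2)$ of them are nonzero. In an entry $(j,k)$ of a product, the phase has derivative $\xi(l,j)-\xi(l,k)$ in the intermediate index $l$, each $\xi$ being taken on the relevant curve. Let $R'=M'n^{2/3}$.

For different curves this derivative stays away from $2\pi\Z$, because $R,R'=o(n)$. For the same curve and $M\ge8M'$, we have $|l-k|\ge R\ge2|l-j|$. By \eqref{xi}, the bound \eqref{nonstat} applies with $\delta=R^2/n^2$ and $\ell=R'$. Then $\delta\ell=M^2M'\ge cn^{3\eta}$, so the entry is negligible.

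For $A_{M'}X_M^+$, put $p_u=up_++(1-u)p_-$ and write
\[
(A_{M'})_{jl}=\chi(r/R')\,\vartheta(m)\frac{\varpi(m)}{2\pi}\int_0^1e^{-irp_u(m)}du,\qquad r=j-l,\quad m=\frac{j+l}{2n}.
\]
For fixed $u$ the amplitude is smooth on the scale $R'$. Up to sign, the derivative of the phase is
\begin{equation}\label{gap}
\bigl[\xi_+(l,k)-\xi_+(l,j)\bigr]+(1-u)\bigl[\xi_+(l,j)-\xi_-(l,j)\bigr].
\end{equation}
Both brackets are positive, and \eqref{gap} lies between $c\delta$ and $2\pi-c$, where $\delta=R^2/n^2+1-u$. So \eqref{nonstat} applies again. The lower curve is symmetric, and taking adjoints exchanges the factors.

(3) Now $j/n$ and $k/n$ lie in $[0,1]$, and $|l-j|\le2R_1$. By strict concavity, the first bracket in \eqref{gap} is still at least $cR^2/n^2$. By \eqref{convex},
\[
\xi_+(l,k)\le\xi_-(l,k)+2\pi-c\le p_-(l/n)+2\pi-c .
\]
Hence \eqref{gap} stays below $2\pi-c/2$, and the argument of (2) applies.
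\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:walk}]
For $q=1$ both sides vanish. For $q\ge2$ put $M=N_1$ and $R=Mn^{2/3}$. The left side is a sum over closed walks $j=j_0,j_1,\dots,j_q=j$, with phase $-\sum_i\theta(j_{i-1},j_i)$. The derivative of this phase in $j_i$ is
\begin{equation}\label{grad}
\xi(j_i,j_{i-1})-\xi(j_i,j_{i+1}),
\end{equation}
which is $O(R^2/n^2)=o(1)$. By Poisson summation, the sum equals the corresponding integral up to a negligible error.

Let $\Pi$ be a primitive of $p$. The terms $n\Pi(j_{i-1}/n)-n\Pi(j_i/n)$ sum to zero along the walk, and we add them to the phase. Put $j_{i-1}-j_i=Rv_i$ and $\tau=R/n$. The integral becomes $R^{-1}\mathcal I(\tau)$, where
\[
\mathcal I(\tau)=\int_{\sum v_i=0}\alpha(v)\,e^{iM^3\Xi(v,\tau)}\,dv,\qquad\Xi(v,0)=\frac{p''(x)}{24}\sum_iv_i^3 .
\]
The phase $\Xi$ is smooth in $(v,\tau,x)$. The amplitude $\alpha$ does not depend on $\tau$, and it has compact support in the set where no $v_i$ vanishes. By \eqref{pieces}, $R^{-1}\mathcal I(0)$ is the main term in the statement. It therefore suffices to prove, for every $N$, that
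\begin{equation}\label{compare}
\mathcal I(\tau)-\mathcal I(0)=O(\tau M^{-3}+M^{-N}).
\end{equation}

For $q=2$ the phase vanishes identically. For $q\ge3$, the critical points at $\tau=0$ form the rays $v_i=e_it$, with $t>0$, $e_i=\pm1$ and $\sum e_i=0$. Away from these rays, integration by parts gives $O(M^{-N})$ for all small $\tau$. This settles odd $q$.

Let $q\ge4$ be even, and work near one ray with $v_1$ fixed. On the ray, the Hessian in the other $q-2$ variables is a multiple of $\mathrm{diag}(v_2,\dots,v_q)$, restricted to the vectors with zero sum. It is nondegenerate, because $\sum_{i\ge2}1/v_i=-1/v_1\ne0$. For small $\tau$ there is thus exactly one critical point near the ray.

Its critical value is exactly zero. To see this, let $l_i=e_1+\dots+e_i$, and set $y_0=j_0$ and $y_{l_1}=j_1$. Determine the other $y_l$ successively from
\[
\xi(y_l,y_{l+1})=\xi(y_l,y_{l-1}).
\]
In units of $R$, these equations read $(y_{l+1}-y_l)^2=(y_l-y_{l-1})^2+O(\tau)$. By the implicit function theorem they have a solution close to an arithmetic progression. The walk $j_i=y_{l_i}$ makes \eqref{grad} vanish, so it is the critical point. It crosses each edge $\{y_l,y_{l+1}\}$ equally often in both directions. Since $\theta$ is antisymmetric, its phase is zero.

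Stationary phase now expands $\mathcal I(\tau)$ as $M^{-3(q-2)/2}$ times an asymptotic series in $M^{-3}$, whose coefficients are smooth in $\tau$. Since $q\ge4$, this proves \eqref{compare}.
\end{proof}

\end{document}
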